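\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dK}{d_{\textup{K}}}
\newcommand{\op}{_{\textup{op}}}
\newcommand{\ttop}{^{\top}}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\II}{\mathbf{II}}
\newcommand{\III}{\mathbf{III}}
\renewcommand{\hat}{\widehat}

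\title{Bootstrap Approximation for the Operator Norm:\\ A Short Proof with a Uniform Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_n=\sqrt n\|\hat\Sigma-\Sigma\|\op$ be the operator norm error of a sample covariance matrix, and suppose that $\lambda_j(\Sigma)\asymp j^{-2\beta}$ with $\beta>1/2$. Lopes, Erichson and Mahoney proved that the bootstrap approximates the law of $T_n$ in the Kolmogorov metric at the rate $n^{-\frac{\beta-1/2}{6\beta+4}}$, up to logarithmic factors and in any dimension. We give a short, self-contained proof of their theorem. It uses Lindeberg's method, the bounded differences inequality, and an elementary anti-concentration bound for a Gaussian matrix. The statistic is neither discretized nor projected, and no Berry--Esseen theorem or matrix concentration inequality is invoked. The proof yields the faster rate $n^{-1/6}$, again up to logarithmic factors, for every $\beta>1/2$.
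\end{abstract}

\section{Introduction}

Consider centered i.i.d.\ vectors $X_1,\dots,X_n\in\R^p$ with covariance matrix $\Sigma$, and put $\hat\Sigma=\frac1n\sum_{i=1}^nX_iX_i\ttop$. To build an operator norm confidence region for $\Sigma$, or to assess the accuracy of a sketched matrix product, one needs the quantiles of
\[
T_n=\sqrt n\,\|\hat\Sigma-\Sigma\|\op .
\]
The bootstrap replaces them with the conditional quantiles of the resampled statistic $T_n^*$, given the data $X=(X_1,\dots,X_n)$.

\citet[Theorem 2.1]{LEM} justified this procedure, with no restriction on $p$, for a model in which $\lambda_j(\Sigma)\asymp j^{-2\beta}$ for some $\beta>1/2$. They showed that with probability at least $1-c/n$,
\begin{equation}\label{eq:LEM}
\dK\big(\LL(T_n),\LL(T_n^*|X)\big)\ \le\ c\,n^{-\frac{\beta-1/2}{6\beta+4}}\log(n)^c .
\end{equation}
Their proof treats $T_n$ as the supremum of an empirical process. It localizes the maximizer and passes to a net, does the same for the bootstrap process, and then applies the theorems of \citet{CCK} on maxima of sums. The purpose of this paper is to prove \eqref{eq:LEM} directly.

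\subsection{Contributions}

Under the same assumptions, we show that \eqref{eq:LEM} holds with the exponent $1/6$ in place of the smaller number $\frac{\beta-1/2}{6\beta+4}$. The proof rests on three observations.

First, $T_n$ and $T_n^*$ are both norms of \emph{weighted sums of the same independent matrices} $X_iX_i\ttop-\Sigma$. If we condition on the resampling weights instead of the data, then a single Lindeberg argument compares both statistics with the norm of a Gaussian matrix $G$. The covariances in this argument match exactly, so no empirical fourth moments have to be estimated.

Second, the conditional law of $T_n^*$ is close to its unconditional law, because \emph{each observation has little influence on it}. This follows from a one-line identity and the bounded differences inequality.

Third, the law of $\|G\|\op$ puts little mass on short intervals. The extreme eigenvector of $G$ has a sizeable coordinate among the first few, and so $\|G\|\op$ responds to a change in \emph{a single diagonal entry} of $G$.

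The only results that we quote are the three textbook inequalities in Section~\ref{sec:background}.

\subsection{Related work}

The closest work is that of \citet{Lopes}, which gives a second proof of \eqref{eq:LEM}, in a more general model and with the rate $n^{-\frac{\beta-1/2}{2\beta+4+\e}}$ for any fixed $\e>0$. That proof projects the data onto a subspace of growing dimension and controls the projection error with a moment bound from \citet{LEM}, derived from the non-commutative Khintchine inequality. It then applies multivariate Berry--Esseen theorems of the type proved by \citet{Bentkus}, which requires an analysis of the covariance operator of the projected matrices and of its inverse. None of these steps occurs here. Our rate is the faster of the two when $\beta\le 7/4$, and we do not recover the rate of \citet{Lopes} when $\beta>7/4$. To our knowledge, no earlier bound for this problem has an exponent that stays away from zero as $\beta\downarrow1/2$. Outside the setting of spectral decay, \citet{HXZ} studied the bootstrap for sparse versions of $T_n$, and \citet{Giessing} applied a Gaussian process bootstrap to the spectral norm.

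The individual techniques below have a long history. The replacement method is due to \citet{Lindeberg}. We sharpen it by bounding its error in terms of the Kolmogorov distance being estimated. This device descends from the induction of \citet{Bergstrom}. It was used for smooth norms on Banach spaces by \citet{Paulauskas}, and for maxima by \citet{CCK} and \citet{DZ}. Traces of powers are a classical substitute for the operator norm, and recent Gaussian comparisons based on trace functions include \citet{BvH} and \citet{Tropp}. The view of the bootstrap as a randomly weighted sum is standard \citep{PW}. For other work on Lindeberg's method for the bootstrap, and on conditional versus unconditional bootstrap limits, see \citet{AS} and \citet{BK}, respectively.

Our anti-concentration bound combines two known ideas. Varying one diagonal entry at a time is the method of \citet{Wegner}. Confining the maximizer to a polylogarithmic number of leading directions is an idea of \citet{LEM}; see also \citet{LLM}. Here it is needed only for the Gaussian matrix, where it follows from the eigenvalue equation.

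\paragraph{Outline.} The model and the theorem appear in Section~\ref{sec:main}. Section~\ref{sec:outline} splits the error into three terms, which are bounded in Sections~\ref{sec:gauss} and~\ref{sec:conc}. The two supporting tools are proved in Section~\ref{sec:support}, and Section~\ref{sec:background} lists the quoted inequalities.

\paragraph{Notation and conventions.} We write $\S$ for the space of real symmetric $p\times p$ matrices. The operator, Frobenius and Schatten-$q$ norms are $\|\cdot\|\op$, $\|\cdot\|_F$ and $\|\cdot\|_{S_q}$, and $D^jf$ is the $j$th derivative of a function $f$ on $\S$, viewed as a multilinear form. For a vector, $\|a\|_q$ is the $\ell_q$ norm. For a random variable, $\|\xi\|_{L^q}=(\E|\xi|^q)^{1/q}$ and $\|\xi\|_{\psi_2}=\inf\{r>0:\E e^{\xi^2/r^2}\le2\}$. The Kolmogorov metric $\dK$ is the supremum distance between distribution functions. The letter $c$ stands for positive constants that depend only on the parameters $\beta,\kappa,c_0,c_1,c_2$ below and may differ from line to line.

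\section{Main result}\label{sec:main}

We use the model of \citet{LEM} without change. The dimensions $d\ge p$, the matrix $A$ and the law of $Z_1$ may vary with $n$, while $\beta,\kappa,c_0,c_1,c_2$ are fixed.

\begin{assumption}[Data-generating model]\label{A}\leavevmode
\begin{enumerate}
\item[(i)] We have $X_i=A\ttop Z_i$, where $A\in\R^{d\times p}$ is non-random and $Z_1,\dots,Z_n\in\R^d$ are i.i.d.
\item[(ii)] The coordinates of $Z_1$ are independent. Each has mean $0$, variance $1$, fourth moment $\kappa>1$, and $\psi_2$-norm at most $c_0$.
\item[(iii)] For some $\beta>1/2$ and $c_1,c_2>0$, the singular values of $A$ obey $c_1j^{-\beta}\le\sigma_j(A)\le c_2j^{-\beta}$ for $1\le j\le p$.
\end{enumerate}
\end{assumption}

Let $J_1,\dots,J_n$ be i.i.d.\ uniform indices in $\{1,\dots,n\}$, independent of the data, and set
\[
\hat\Sigma^*=\frac1n\sum_{i=1}^nX_{J_i}X_{J_i}\ttop
\qquad\text{and}\qquad
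T_n^*=\sqrt n\,\|\hat\Sigma^*-\hat\Sigma\|\op .
\]

\begin{theorem}\label{thm}
Under Assumption~\ref{A}, there is a constant $c>0$ such that, with probability at least $1-3/n$,
\[
\dK\big(\LL(T_n),\LL(T_n^*|X)\big)\ \le\ c\,n^{-1/6}\log(n)^c .
\]
In particular, \eqref{eq:LEM} holds with the same probability.
\end{theorem}

\paragraph{Remarks.} The exponent can be explained informally as follows, ignoring logarithms. Smoothing an indicator over a window of width $w$ costs $w$. The Lindeberg error is $n^{-1/2}w^{-3}$ times the probability of the window, which makes it $n^{-1/2}w^{-2}$. The fluctuations caused by conditioning on the data also have size $n^{-1/2}w^{-2}$. These terms balance at $w=n^{-1/6}$. The value of $\beta$ affects only the constant and the power of the logarithm, both of which grow without bound in our proof as $\beta\downarrow1/2$.

\section{Outline for the proof of Theorem~\ref{thm}}\label{sec:outline}

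Assumption~\ref{A} is in force from now on, and we take $n\ge3$, since otherwise there is nothing to prove. Multiplying $A$ on the right by an orthogonal matrix changes neither the assumption nor the two statistics. We may therefore suppose that
\[
\Sigma=A\ttop A=\diag(\lambda_1,\dots,\lambda_p),\qquad \lambda_j=\sigma_j(A)^2 .
\]

\subsection{Weighted sums and a Gaussian matrix}

Put $Y_i=X_iX_i\ttop-\Sigma$, and for $a\in\R^n$ let $S(a)=\sum_{i=1}^na_iY_i$. Let $N_j$ be the number of indices $J_i$ equal to $j$, and define
\[
a_j^*=(N_j-1)/\sqrt n\qquad\text{and}\qquad S^*=S(a^*).
\]
Because $\sum_ja_j^*=0$, we have $T_n^*=\|S^*\|\op$. Likewise, $T_n=\|S(a)\|\op$ when every $a_i$ equals $n^{-1/2}$. Finally, let $G$ be a centered Gaussian element of $\S$ whose entries have the same covariances as those of $Y_1$.

Lemma~\ref{lem:background}(a) gives $\|X_{1j}\|_{L^q}\le c\sqrt{q\lambda_j}$ for $q\geq2$. Hence $\E G_{jl}^2\le\E X_{1j}^2X_{1l}^2\le c\lambda_j\lambda_l$, and the triangle inequality in $L^{q/2}$ shows that for any set $\mathcal J$ of index pairs,
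\begin{equation}\label{eq:Gmom}
\Big\|\Big(\sum_{(j,l)\in\mathcal J}G_{jl}^2\Big)^{1/2}\Big\|_{L^q}^2
\ \le\ \sum_{(j,l)\in\mathcal J}\|G_{jl}\|_{L^q}^2
\ \le\ cq\sum_{(j,l)\in\mathcal J}\lambda_j\lambda_l .
\end{equation}
Since $\tr\Sigma\le c$ and $\|Y_1\|_F\le\sum_jX_{1j}^2+\tr\Sigma$, we obtain
\begin{equation}\label{eq:mom}
\big\|\|Y_1\|_F\big\|_{L^q}+\big\|\|G\|_F\big\|_{L^q}\ \le\ cq\qquad\text{for all } q\ge2 .
\end{equation}

\subsection{Decomposition into three main terms}

The distance in Theorem~\ref{thm} is at most $\I_n+\II_n+\III_n$, where
\begin{align*}
\I_n&=\dK\big(\LL(T_n),\LL(\|G\|\op)\big),\\
\II_n&=\dK\big(\LL(\|G\|\op),\LL(T_n^*)\big),\\
\III_n&=\dK\big(\LL(T_n^*),\LL(T_n^*|X)\big).
\end{align*}
Here $\LL(T_n^*)$ is the \emph{unconditional} law of $T_n^*$, so only the last term is random. The theorem follows by adding the bounds in Propositions~\ref{prop:gauss} and~\ref{prop:conc}.

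\subsection{Two general-purpose tools}

Both propositions use the following results, whose proofs are in Section~\ref{sec:support}.

\begin{lemma}[Smoothing]\label{lem:smooth}
For any $w>0$ and $t\in\R$, there is a smooth function $f_t:\S\to[0,1]$ such that
\begin{enumerate}
\item[(a)] $f_t(M)=0$ if $\|M\|\op\ge t+w$, and $f_t(M)=1$ if $\|M\|\op\le t-w$ and $\|M\|_F\le nw$;
\item[(b)] $|D^jf_t(M)[H_1,\dots,H_j]|\le c\,(\log(n)/w)^j\,\|H_1\|_F\cdots\|H_j\|_F$ for $j=1,2,3$ and all $M,H_1,\dots,H_j\in\S$.
\end{enumerate}
\end{lemma}

By part (a) and Markov's inequality, every random element $M$ of $\S$ satisfies
\begin{equation}\label{eq:sandwich}
\P(\|M\|\op\le t-w)-\frac{\E\|M\|_F^2}{(nw)^2}\ \le\ \E f_t(M)\ \le\ \P(\|M\|\op\le t+w).
\end{equation}

\begin{proposition}[Anti-concentration]\label{prop:anti}
For all $t\in\R$ and $\delta>0$,
\[
\P\big(\big|\|G\|\op-t\big|\le\delta\big)\ \le\ c\,\delta\log(n)^c+1/n .
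\]
\end{proposition}

\section{The terms $\I_n$ and $\II_n$: Gaussian approximation}\label{sec:gauss}

\begin{proposition}\label{prop:gauss}
We have $\I_n+\II_n\le c\,n^{-1/6}\log(n)^c$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:lindeberg} below bounds the distance between $\LL(\|S(a)\|\op)$ and $\LL(\|G\|\op)$ by $c\,\e(a)\log(n)^c$, where
\[
\e(a)=n^{-1/6}+\|a\|_4^{2/3}+\big|\|a\|_2^2-1\big|^{1/2}.
\]
If all $a_i=n^{-1/2}$, then $\e(a)=2n^{-1/6}$, which settles $\I_n$. Conditioning on $a^*$, which is independent of the data, gives $\II_n\le c\,\E[\e(a^*)]\log(n)^c$. Since $N_1$ is Binomial$(n,1/n)$, we have $\E\|a^*\|_4^4=\E(N_1-1)^4/n\le4/n$. Also,
\[
\|a^*\|_2^2\ =\ \frac1n\sum_{j=1}^nN_j^2-1\ =\ \frac2n\sum_{i<l}1\{J_i=J_l\},
\]
and these indicators are pairwise independent. Thus $\|a^*\|_2^2$ has mean $1-1/n$ and variance at most $2/n$. Jensen's inequality now gives $\E[\e(a^*)]\le cn^{-1/6}$.
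\end{proof}

\begin{lemma}\label{lem:lindeberg}
For every non-random $a\in\R^n$,
\[
\dK\big(\LL(\|S(a)\|\op),\LL(\|G\|\op)\big)\ \le\ c\,\e(a)\log(n)^c .
\]
\end{lemma}

\begin{proof}
Write $\e=\e(a)$. We may assume $\e\le1$, and then
\begin{equation}\label{eq:weights}
\|a\|_2^2\le2,\qquad \max_ia_i^2\le\|a\|_4^2\le\e^3,\qquad \sum_i|a_i|^3\le\|a\|_2\|a\|_4^2\le2\e^3 .
\end{equation}
Let $G_1,\dots,G_n$ be independent copies of $G$, independent of the data, and for $0\le i\le n$ put
\[
S_i=\sum_{l\le i}a_lY_l+\sum_{l>i}a_lG_l .
\]
Take $w=K\e\log(n)$, where $K\ge1$ will be chosen at the end and the constants $c$ do not depend on $K$ until then. Define
\[
\Delta=\max_{0\le i\le n}\dK\big(\LL(\|S_i\|\op),\LL(\|G\|\op)\big)
\qquad\text{and}\qquad
\omega=\sup_{t\in\R}\P\big(\big|\|G\|\op-t\big|\le3w\big).
\]
As $S_n=S(a)$, it suffices to bound $\Delta$.

Fix $t\in\R$ and $1\le i\le n$. The matrix $W=S_i-a_iY_i=S_{i-1}-a_iG_i$ is independent of $(Y_i,G_i)$, and $\E\|W\|_F^2\le c$ by \eqref{eq:mom}. For $U\in\{Y_i,G_i\}$, the bounds \eqref{eq:weights} and $w\ge\e$ imply
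\begin{equation}\label{eq:jump}
1\{\|a_iU\|_F>w\}\ \le\ \e\,\|U\|_F^2 .
\end{equation}
Consider the event
\[
\mathcal A=\big\{\big|\|W\|\op-t\big|\le2w\big\}\cup\big\{\|W\|_F>(n-1)w\big\}.
\]
Using \eqref{eq:jump}, the definition of $\Delta$, and $w\ge n^{-1/6}$, we find
\begin{equation}\label{eq:window}
\P(\mathcal A)\ \le\ \P\big(\big|\|S_i\|\op-t\big|\le3w\big)+\P(\|a_iY_i\|_F>w)+\frac{c}{(nw)^2}\ \le\ \omega+2\Delta+c\e .
\end{equation}

Now expand $f_t(W+a_iU)$ to second order around $W$. The Taylor polynomial has the same expectation for $U=Y_i$ as for $U=G_i$, because these matrices have the same mean and covariance. If $\mathcal A$ fails and $\|a_iU\|_F\le w$, then $f_t$ is constant on the segment from $W$ to $W+a_iU$ by Lemma~\ref{lem:smooth}(a), and the remainder vanishes. By Lemma~\ref{lem:smooth}(b) and \eqref{eq:jump}, the absolute value of the remainder is therefore always at most
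\[
c\,(K\e)^{-3}|a_i|^3\,\|U\|_F^3\,\big(1_{\mathcal A}+\e\|U\|_F^2\big).
\]
Since $U$ is independent of $\mathcal A$, it follows from \eqref{eq:mom} and \eqref{eq:window} that
\[
|\E f_t(S_i)-\E f_t(S_{i-1})|\ \le\ c\,(K\e)^{-3}|a_i|^3(\Delta+\omega+\e).
\]
Moreover, $S_0$ has the law of $\|a\|_2G$, and $|\|a\|_2-1|\le\e^2$. So the bound on $Df_t$ gives $|\E f_t(S_0)-\E f_t(G)|\le c\e$. Summing and using \eqref{eq:weights}, we get
\[
|\E f_t(S_i)-\E f_t(G)|\ \le\ c\e+cK^{-3}(\Delta+\omega+\e)\qquad\text{for all $t\in\R$ and $0\le i\le n$.}
\]
To compare $\P(\|S_i\|\op\le s)$ with $\P(\|G\|\op\le s)$, take $t=s\pm w$ and apply \eqref{eq:sandwich} to $S_i$ and to $G$. This yields
\[
\Delta\ \le\ \omega+c\e+cK^{-3}(\Delta+\omega+\e).
\]
Choose the constant $K$ so that $cK^{-3}\le1/2$. Then $\Delta\le3\omega+c\e$, and $\omega\le c\,\e\log(n)^c$ by Proposition~\ref{prop:anti}.
\end{proof}

\section{The term $\III_n$: concentration of the bootstrap distribution}\label{sec:conc}

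In this section, the functions $f_t$ are defined with $w=n^{-1/6}$, and $\mathcal T=\{w,2w,\dots,nw\}$. We write $\eta$ for any quantity of the form $c\,n^{-1/6}\log(n)^c$.

\begin{proposition}\label{prop:conc}
With probability at least $1-3/n$, we have $\III_n\le\eta$.
\end{proposition}

\begin{proof}
Let $F$ and $\hat F$ be the unconditional and conditional distribution functions of $T_n^*$. The bound on $\II_n$ and Proposition~\ref{prop:anti} give
\begin{equation}\label{eq:Fwindow}
F(s+3w)-F(s)\le\eta\qquad\text{for all } s\in\R .
\end{equation}
We work on the event of Lemma~\ref{lem:stable} below. Note that $\E[\|S^*\|_F^2|X]\le\frac1n\sum_i\|Y_i\|_F^2$, which has expectation at most $c$ and is at most $c\log(n)^2$ on that event. Applying \eqref{eq:sandwich} to $S^*$, both conditionally and unconditionally, we obtain
\[
\hat F(t-w)\le F(t+w)+\eta\qquad\text{and}\qquad F(t-w)\le\hat F(t+w)+\eta\qquad\text{for all } t\in\mathcal T .
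\]
If $2w\le s\le(n-1)w$, then $\mathcal T$ meets both $[s-2w,s-w]$ and $[s+w,s+2w]$. Hence $F(s-3w)-\eta\le\hat F(s)\le F(s+3w)+\eta$, and \eqref{eq:Fwindow} gives $|\hat F(s)-F(s)|\le\eta$. This extends to all $s$ by monotonicity, since $F(2w)\le\eta$ by \eqref{eq:Fwindow}, and $1-F((n-1)w)\le\eta$ by Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:stable}
With probability at least $1-3/n$, we have
\[
\max_{1\le i\le n}\|Y_i\|_F\le c\log(n)\qquad\text{and}\qquad
\max_{t\in\mathcal T}\big|\E[f_t(S^*)|X]-\E f_t(S^*)\big|\le\eta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mom} with $q=2\log(n)$ and Markov's inequality, there is a number $B=c\log(n)$ such that $\P(\|Y_1\|_F>B)\le n^{-2}$. So the event $\mathcal B=\{\max_i\|Y_i\|_F\le B\}$ has probability at least $1-1/n$.

Fix $t\in\mathcal T$. For non-random $y=(y_1,\dots,y_n)\in\S^n$, define
\[
S_y=\frac1{\sqrt n}\sum_{j=1}^n(N_j-1)y_j\qquad\text{and}\qquad\Phi(y)=\E f_t(S_y),
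\]
so that $\E[f_t(S^*)|X]=\Phi(Y)$ with $Y=(Y_1,\dots,Y_n)$. Since $N_j=\sum_i1\{J_i=j\}$ and $S_y$ is symmetric in $J_1,\dots,J_n$, every function $g$ satisfies the size-bias identity
\[
\E[N_j\,g(S_y)]\ =\ \E[g(S_y)\,|\,J_1=j]\ =\ \E\, g\big(S_y+n^{-1/2}(y_j-y_{J_1})\big).
\]
Consequently, the derivative of $\Phi$ with respect to $y_j$ in a direction $H\in\S$ is
\[
\frac1{\sqrt n}\E\big[(N_j-1)Df_t(S_y)[H]\big]
\ =\ \frac1{\sqrt n}\E\Big[Df_t\big(S_y+n^{-1/2}(y_j-y_{J_1})\big)[H]-Df_t(S_y)[H]\Big].
\]
On the convex set $\{\max_l\|y_l\|_F\le B\}$, the bound on $D^2f_t$ shows that this is at most $cB\|H\|_F\log(n)^2/(nw^2)$ in absolute value. Within this set, replacing one $y_j$ therefore changes $\Phi$ by at most $\gamma=c\,n^{-2/3}\log(n)^4$.

The matrices $Y_i$ remain independent conditionally on $\mathcal B$, so Lemma~\ref{lem:background}(c) gives
\[
\P\Big(\big|\Phi(Y)-\E[\Phi(Y)|\mathcal B]\big|>\gamma\sqrt{n\log(n)}\ \Big|\ \mathcal B\Big)\ \le\ 2n^{-2}.
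\]
Here $\gamma\sqrt{n\log(n)}\le\eta$. Also, $|\E[\Phi(Y)|\mathcal B]-\E\Phi(Y)|\le\P(\mathcal B^c)\le1/n$, because $0\le\Phi\le1$. A union bound over the $n$ points of $\mathcal T$ finishes the proof.
\end{proof}

\section{Supporting results and proofs}\label{sec:support}

\subsection{Proof of Lemma~\ref{lem:smooth}}

If $t<w$, take $f_t=0$. Otherwise, let $q=2\lceil t\log(n)/w\rceil+2$, so that $q$ is even and $6\le q\le6t\log(n)/w$. Fix a smooth function $h:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and define
\[
f_t(M)=h(\psi(M)),\qquad\text{where}\qquad\psi(M)=\tr\big((M/t)^q\big)=\|M/t\|_{S_q}^q .
\]
If $\|M\|\op\ge t+w$, then $\psi(M)\ge(1+w/t)^q\ge1+qw/t\ge2$. If $\|M\|\op\le t-w$ and $\|M\|_F\le nw\le nt$, then
\[
\psi(M)\ \le\ \|M/t\|_F^2\,\|M/t\|\op^{q-2}\ \le\ n^2e^{-(q-2)w/t}\ \le\ 1 .
\]
This proves (a). By the product rule, $D^j\psi(M)[H_1,\dots,H_j]$ is a sum of at most $q^j$ terms. Each is the trace of a product, in some order, of $H_1/t,\dots,H_j/t$ and $q-j$ copies of $M/t$. Wherever $\psi(M)\le2$, Lemma~\ref{lem:background}(b) thus gives
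\[
|D^j\psi(M)[H_1,\dots,H_j]|\ \le\ 2(q/t)^j\prod_{l=1}^j\|H_l\|_F\ \le\ 2\Big(\frac{6\log(n)}w\Big)^j\prod_{l=1}^j\|H_l\|_F .
\]
The derivatives of $h$ vanish on $[2,\infty)$, so (b) follows from the chain rule.\qed

\subsection{Proof of Proposition~\ref{prop:anti}}

\emph{Independent noise on the diagonal.} For $M\in\S$, put $Q=AMA\ttop$. Then
\[
\tr(MY_1)=\sum_lQ_{ll}(Z_{1l}^2-1)+2\sum_{l<m}Q_{lm}Z_{1l}Z_{1m},
\]
and the summands are uncorrelated. With $\tau^2=\min\{\kappa-1,2\}>0$, it follows that
\[
\var(\tr(MG))\ \ge\ \tau^2\|Q\|_F^2\ =\ \tau^2\tr(M\Sigma M\Sigma)\ \ge\ \tau^2\sum_j\lambda_j^2M_{jj}^2 .
\]
The right side is the variance of $\tr(M\diag(\tau\lambda_1\zeta_1,\dots,\tau\lambda_p\zeta_p))$, where the $\zeta_j$ are independent standard normal variables. We may therefore realize $G$ as
\[
G=G'+\diag(\tau\lambda_1\zeta_1,\dots,\tau\lambda_p\zeta_p),
\]
with $G'$ a centered Gaussian matrix independent of the $\zeta_j$. Given $G'$, the off-diagonal entries of $G$ are fixed, the diagonal entries are independent, and the density of $G_{jj}$ is at most $cj^{2\beta}$.

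\medskip\noindent
\emph{Locating the extreme eigenvector.} Let $r=\lceil\log(n)\rceil\ge2$ and $k=\min\{p,r^b\}$, where the integer $b\ge1$ will depend only on the model parameters. Put
\[
R^2=\sum_{j>k}\sum_{l=1}^pG_{jl}^2 .
\]
We claim that $\P(\|G\|\op\le2R)\le1/n$. If $k=p$, then $R=0$ and this probability is zero. Otherwise $k=r^b\ge r$, and $R$ does not involve $\zeta_1,\dots,\zeta_r$. By \eqref{eq:Gmom}, we have $\|R\|_{L^r}\le c\sqrt r\,k^{1/2-\beta}$. Integrating first over $\zeta_1,\dots,\zeta_r$ gives
\[
\P(\|G\|\op\le2R)\ \le\ \P\Big(\max_{j\le r}|G_{jj}|\le2R\Big)\ \le\ \E\big[(cr^{2\beta}R)^r\big]\ \le\ \big(c\,r^{2\beta+\frac12-b(\beta-\frac12)}\big)^r .
\]
Since $r\ge2$ and $c$ does not depend on $b$, a sufficiently large constant $b$ makes this at most $e^{-r}\le1/n$, as claimed.

Now suppose that $\|G\|\op>2R$, and let $u$ be a unit vector with $Gu=s\|G\|\op u$ for some sign $s\in\{\pm1\}$. By the Cauchy--Schwarz inequality,
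\[
\|G\|\op^2\sum_{j>k}u_j^2\ =\ \sum_{j>k}(Gu)_j^2\ \le\ R^2 .
\]
Thus $\sum_{j>k}u_j^2\le1/4$, and so $u_j^2\ge1/(2k)$ for some $j\le k$.

\medskip\noindent
\emph{Varying one entry.} For $j\le k$ and $s\in\{\pm1\}$, let $\mathcal E_{j,s}$ be the event that $|\|G\|\op-t|\le\delta$ and that some unit vector $u$ satisfies
\[
s\,u\ttop Gu=\|G\|\op\qquad\text{and}\qquad u_j^2\ge1/(2k).
\]
Condition on $G'$ and $(\zeta_l)_{l\ne j}$, and write $G(x)$ for the matrix $G$ when $G_{jj}=x$. Suppose that $\mathcal E_{j,s}$ occurs at two values $x$ and $x'$, labelled so that $s(x'-x)\ge0$. If $u$ is a vector as above for $x$, then
\[
\|G(x')\|\op\ \ge\ s\,u\ttop G(x')u\ =\ \|G(x)\|\op+|x'-x|\,u_j^2 ,
\]
which forces $|x'-x|\le4k\delta$. Hence $\mathcal E_{j,s}$ confines $G_{jj}$ to an interval of length $4k\delta$, and $\P(\mathcal E_{j,s})\le ck^{2\beta+1}\delta$. Combining this with the previous step,
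\[
\P\big(\big|\|G\|\op-t\big|\le\delta\big)\ \le\ \P(\|G\|\op\le2R)+\sum_{j\le k}\sum_{s=\pm1}\P(\mathcal E_{j,s})\ \le\ \frac1n+ck^{2\beta+2}\delta .
\]
Since $k\le(2\log(n))^b$, the proof is complete.\qed

\section{Background results}\label{sec:background}

\begin{lemma}\label{lem:background}\leavevmode
\begin{enumerate}
\item[(a)] If $\xi_1,\dots,\xi_m$ are independent and centered with $\|\xi_l\|_{\psi_2}\le L$, then for all $v\in\R^m$ and $q\ge1$ we have $\|\sum_lv_l\xi_l\|_{L^q}\le CL\sqrt q\,\|v\|_2$, where $C$ is an absolute constant.
\item[(b)] If $q\ge2$ is an integer and $M_1,\dots,M_q\in\S$, then $|\tr(M_1\cdots M_q)|\le\prod_l\|M_l\|_{S_q}$. Also, $\|M_l\|_{S_q}\le\|M_l\|_F$.
\item[(c)] Let $\xi_1,\dots,\xi_n$ be independent random elements of a set $\Omega$. Suppose that a measurable function $\Phi:\Omega^n\to\R$ changes by at most $\gamma$ when any one argument is replaced. Then for all $x>0$,
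\[
\P\big(|\Phi(\xi_1,\dots,\xi_n)-\E\Phi(\xi_1,\dots,\xi_n)|>x\big)\le2\exp\big(-2x^2/(n\gamma^2)\big).
\]
\end{enumerate}
\end{lemma}

Part (a) follows from Propositions 2.5.2 and 2.6.1 of \citet{Vershynin}. Part (b) is H\"older's inequality for Schatten norms \citep[Section IV.2]{Bhatia}, and part (c) is the bounded differences inequality \citep{McDiarmid}.

\begin{thebibliography}{99}

\bibitem[Austern and Syrgkanis(2020)]{AS}
Austern, M. and Syrgkanis, V. (2020). Asymptotics of the empirical bootstrap method beyond asymptotic normality. arXiv:2011.11248.

\bibitem[Bentkus(2003)]{Bentkus}
Bentkus, V. (2003). On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} \textbf{113}, 385--402.

\bibitem[Bergstr\"om(1944)]{Bergstrom}
Bergstr\"om, H. (1944). On the central limit theorem. \emph{Skand. Aktuarietidskr.} \textbf{27}, 139--153.

\bibitem[Bhatia(1997)]{Bhatia}
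Bhatia, R. (1997). \emph{Matrix Analysis}. Springer.

\bibitem[Brailovskaya and van Handel(2024)]{BvH}
Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} \textbf{34}. arXiv:2201.05142.

\bibitem[B\"ucher and Kojadinovic(2017)]{BK}
B\"ucher, A. and Kojadinovic, I. (2017). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. arXiv:1706.01031.

\bibitem[Chernozhukov, Chetverikov and Kato(2017)]{CCK}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} \textbf{45}, 2309--2352.

\bibitem[Deng and Zhang(2020)]{DZ}
Deng, H. and Zhang, C.-H. (2020). Beyond Gaussian approximation: Bootstrap for maxima of sums of independent random vectors. \emph{Ann. Statist.} \textbf{48}, 3643--3671.

\bibitem[Giessing(2023)]{Giessing}
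Giessing, A. (2023). Gaussian and bootstrap approximations for suprema of empirical processes. arXiv:2309.01307.

\bibitem[Han, Xu and Zhou(2018)]{HXZ}
Han, F., Xu, S. and Zhou, W.-X. (2018). On Gaussian comparison inequality and its application to spectral analysis of large random matrices. \emph{Bernoulli} \textbf{24}, 1787--1833.

\bibitem[Lindeberg(1922)]{Lindeberg}
Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} \textbf{15}, 211--225.

\bibitem[Lopes(2022)]{Lopes}
Lopes, M. E. (2022). Improved rates of bootstrap approximation for the operator norm: A coordinate-free approach. arXiv:2208.03050.

\bibitem[Lopes, Erichson and Mahoney(2019)]{LEM}
Lopes, M. E., Erichson, N. B. and Mahoney, M. W. (2019). Bootstrapping the operator norm in high dimensions: Error estimation for covariance matrices and sketching. arXiv:1909.06120. Published in \emph{Bernoulli} \textbf{29} (2023).

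\bibitem[Lopes, Lin and M\"uller(2020)]{LLM}
Lopes, M. E., Lin, Z. and M\"uller, H.-G. (2020). Bootstrapping max statistics in high dimensions: Near-parametric rates under weak variance decay and application to functional and multinomial data. \emph{Ann. Statist.} \textbf{48}, 1214--1229.

\bibitem[McDiarmid(1989)]{McDiarmid}
McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989}, 148--188. Cambridge University Press.

\bibitem[Paulauskas(1976)]{Paulauskas}
Paulauskas, V. (1976). On the rate of convergence in the central limit theorem in some Banach spaces. \emph{Teor. Veroyatnost. i Primenen.} \textbf{21}, 775--791.

\bibitem[Pr{\ae}stgaard and Wellner(1993)]{PW}
Pr{\ae}stgaard, J. and Wellner, J. A. (1993). Exchangeably weighted bootstraps of the general empirical process. \emph{Ann. Probab.} \textbf{21}, 2053--2086.

\bibitem[Tropp(2026)]{Tropp}
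Tropp, J. A. (2026). Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365.

\bibitem[Vershynin(2018)]{Vershynin}
Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\bibitem[Wegner(1981)]{Wegner}
Wegner, F. (1981). Bounds on the density of states in disordered systems. \emph{Z. Phys. B} \textbf{44}, 9--15.

\end{thebibliography}

\end{document}
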